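\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Indecomposable Nichols Algebras Over Solvable Groups]{The Solvable Groups With A Finite-Dimensional Indecomposable Nichols Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lentner constructed finite-dimensional indecomposable Nichols algebras with connected Dynkin diagram over $2$-saturated groups with commutator subgroup $\Z_2$. We remove the saturation hypothesis and determine exactly which connected diagrams occur over each group with this commutator subgroup.

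We then treat Montgomery's question, which groups admit such a Nichols algebra with any diagram, for all finite solvable groups. We give a necessary and sufficient criterion. We evaluate it in closed form up to an abelian direct factor, and exactly for all groups without a nilpotent quotient of class $3$. For $2$-groups of class $3$ we prove that the question is NP-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Yetter-Drinfel'd module $M$ over a finite group $G$, or its Nichols algebra $\B(M)$, is called \emph{indecomposable} if the support of $M$ generates $G$. We call $G$ \emph{realizable} if it has a finite-dimensional indecomposable complex Nichols algebra. Equivalently, $G$ is the group of grouplikes of a finite-dimensional link-indecomposable pointed Hopf algebra, see \cite[4.2]{MS00}. The problem of determining these groups goes back to Montgomery \cite{Mon95} and is Question 3.17 in \cite{AS02}.

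Lentner \cite{Len14} proved that every group with commutator subgroup $G'\cong\Z_2$ is realizable. His main theorem produces connected Dynkin diagrams, provided that $G$ is $2$-saturated. He also found some $2$-groups that are not realizable \cite[Section 7.4]{Len12}. Since then, Heckenberger and Vendramin have classified the connected diagrams of rank at least $2$ \cite{HV17a,HV17b}, and Angiono, Lentner and Sanmarco have shown that the large-rank families are cocycle twists of Lentner's coverings \cite{ALS23}. Andruskiewitsch studied nilpotent groups \cite{And21}. With Heckenberger and Vendramin he classified rank $1$ over solvable groups, which settles the groups of odd order \cite{AHV24}.

These classifications describe one connected component, over the subgroup generated by its support. They leave open whether a given group has the required generators and characters, and whether several components fit together over it. We address these problems, using the classifications as input.

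\medskip
Our first result is the exact form of the main theorem of \cite{Len14}.

\begin{theorem}\label{thmA}
Let $G$ be a finite group with $G'\cong\Z_2$. Let $d$ be its minimal number of generators, $s=\dim_{\F_2}G/Z(G)$ and $k=\dim_{\F_2}Z(G)/G^2$. Then $G$ has a finite-dimensional indecomposable Nichols algebra with a given connected Dynkin diagram $X_n$ of rank $n$ if and only if $X_n$ is in the following table and
$$s=n-\nu,\qquad d\leq n,\qquad k\geq\mu.$$
\begin{center}\upshape
\begin{tabular}{l|ll}
$X_n$ & $\nu$ & $\mu$\\ \hline
$A_{n\geq2}$ & $n\bmod 2$ & $1$ if $n\equiv1\bmod4$, else $0$\\
$D_{n\geq4}$ & $2-(n\bmod 2)$ & $1$ if $n\equiv2\bmod4$, else $0$\\
$E_{6,7,8}$ & $n\bmod 2$ & $n\bmod2$\\
$C_{n\geq3}$ & $2-(n\bmod 2)$ & $2$ if $n\equiv2\bmod4$, else $1$\\
$F_4$ & $2$ & $2$
\end{tabular}
\end{center}
If $n=d$, the module is minimally indecomposable: no proper submodule is indecomposable.
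\end{theorem}

The group is $2$-saturated precisely if $d=s+k$. Lentner's theorem is the existence statement in the case $k=\nu$, $d=n$.

For general solvable groups the role of a symplectic basis of $G/Z(G)$ is taken by the following notion. Here $\D_n$ is the dihedral group of order $2n$, and $AGL_1(q)=\F_q\rtimes\F_q^\times$, so that $AGL_1(3)=\S_3$ and $AGL_1(4)=\A_4$.

\begin{definition}\label{defBlock}
A \emph{block decomposition} of $G$ is a family of pairwise commuting subgroups $G_1,\dots,G_t\supseteq Z(G)$, $t\geq0$, with $G=Z(G)G_1\cdots G_t$, such that
\begin{itemize}
\item each $G_i/Z(G)$ is isomorphic to $\Z_2^2$, $\D_4$, $\S_4$ or $AGL_1(q)$ with $q\in\{3,4,5,7\}$;
\item if $G_i/Z(G)\cong\D_4$, then $G_i'\cap\prod_{j\neq i}G_j'=1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmB}
Let $G$ be a finite solvable group.
\begin{enumerate}
\item $G\times A$ is realizable for some finite abelian group $A$ if and only if $G$ has a block decomposition.
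\item Suppose that $G$ has no nilpotent quotient of class $3$. Then $G$ itself is realizable if and only if it has a block decomposition and
\begin{equation}\tag{T}\label{T}
Z(G)\not\subseteq G^2,\quad\text{or every epimorphism $G\to\A_4$ lifts to $SL_2(\F_3)$.}
\end{equation}
\end{enumerate}
\end{theorem}

Both parts follow from a criterion valid for every solvable group (Theorem \ref{thmFrame}). It reduces the question to explicit equations for at most two elements and characters per block. Our last result shows that, unless $\mathrm{P}=\mathrm{NP}$, no condition that can be tested in polynomial time extends part (2) to all solvable groups.

\begin{theorem}\label{thmC}
It is NP-hard to decide whether a $2$-group of nilpotency class $3$, given by generating permutations, is realizable.
\end{theorem}

In Section \ref{secPrelim} we state the classification results that we use. In Section \ref{secFrames} we prove the general criterion. Sections \ref{secZ2}, \ref{secSolv} and \ref{secThree} contain the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and Section \ref{secEx} gives examples. We do not settle Montgomery's question for non-solvable groups. Solvability enters only through the rank $1$ classification \cite{AHV24}.

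\section{Preliminaries}\label{secPrelim}

We work over $\C$, with finite groups and finite-dimensional modules. We write $Z=Z(G)$, $G^*=\mathrm{Hom}(G,\C^\times)$, and $G^2$ for the subgroup generated by all squares. Characters are $1$-dimensional. A character of a subgroup $U$ extends to $G$ if and only if it is trivial on $U\cap G'$.

\subsection{Nodes And Components}

A \emph{node} is a pair $(x,\rho)$ with $x\in G$ and $\rho\in C_G(x)^*$. We call $x$ its \emph{degree} and identify the node with the induced simple Yetter-Drinfel'd module $\O_x^\rho$. A node is \emph{linear} if $\rho$ extends to $G$, and \emph{inert} if $x\in Z$. The \emph{self-braiding} of $(x,\rho)$ is $\rho(x)$. If $x,y$ commute, the \emph{monodromy} of $(x,\rho)$ and $(y,\sigma)$ is $\rho(y)\sigma(x)$.

Two modules $V,W$ are \emph{disconnected} if $c_{WV}c_{VW}=\mathrm{id}$. In this case $\B(V\oplus W)\cong\B(V)\otimes\B(W)$ by \cite[Theorem 2.2]{Gra00}. Two simple summands are joined in the Dynkin diagram if and only if they are not disconnected.

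\begin{lemma}\label{lmComp}
Let $M=\bigoplus_iM^{(i)}$, let $H_i$ be generated by the support of $M^{(i)}$, and assume that $Z$ and the $H_i$ generate $G$.
\begin{enumerate}
\item If the $M^{(i)}$ are pairwise disconnected, then the $H_i$ commute pairwise. Each simple summand of $M^{(i)}$ stays simple over $H_i$, and $C_G(H_i)$ acts on it by scalars. In particular $H_j'$ acts trivially on $M^{(i)}$ for $j\neq i$.
\item If the $H_i$ commute pairwise, then two nodes in different $M^{(i)}$ are disconnected if and only if their monodromy is $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For nonzero $v,w$ of degrees $x,y$ we have $c^2(v\otimes w)=(xyx^{-1}).v\otimes x.w$. This equals $v\otimes w$ if and only if $x,y$ commute and act on $w,v$ by mutually inverse scalars. If the $H_i$ commute, then $H_i$ is transitive on the support of each simple summand of $M^{(i)}$. So an element of $C_G(H_i)$ that acts by a scalar on one homogeneous component does so on the whole summand. This proves (2). In (1) it shows that $H_j$ acts by scalars on the summand for $j\neq i$, as does $Z$ by Schur's lemma. Hence the summand is simple over $H_i$, and Schur's lemma applies to $C_G(H_i)$.
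\end{proof}

\subsection{The Connected Diagrams}

The next theorem combines \cite[Theorem 1.2]{AHV24} for rank $1$, \cite[Theorem 2.1 and Section 1]{HV17a} for rank $2$, and \cite[Theorem 2.5]{HV17b} for higher rank. See also \cite[Section 2.3]{ALS23} for the explicit form of (c). Type (b) is the algebra of dimension $5184$ from \cite{HLV12}. Type (f) consists of the rank $2$ examples over the group called $\Gamma_3$ in \cite{HV17a} and the skeletons $\beta_3',\beta_3''$. A bar denotes the image in $\bar H=H/Z(H)$.

\begin{theorem}[Andruskiewitsch, Heckenberger, Vendramin]\label{thmList}
Let $H$ be a nonabelian solvable group and $M$ an indecomposable module over $H$ with connected diagram and $\dim\B(M)<\infty$. Then $M$ has one of the following types.
\begin{itemize}
\item[(a)] $M$ is one node $(x,\rho)$ with $\rho(x)=-1$, and one of the following holds:
\begin{itemize}
\item $\bar H\cong AGL_1(q)$ with $q\in\{3,4,5,7\}$, $\bar x$ has order $q-1$, and the node is linear;
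\item $\bar H\cong\S_4$, $\bar x$ has order $4$, and the node is linear;
\item $\bar H\cong\S_4$, the class of $x$ maps bijectively to the transpositions, and $\rho^2=1$.
\end{itemize}
\item[(b)] $\bar H\cong\A_4$ and $M$ is one node $(x,\rho)$. Both $\bar x$ and $\rho(x)$ have order $3$, and $\rho$ is nontrivial on $H'\cap Z(H)$.
\item[(c)] $H'=\langle\kappa\rangle\cong\Z_2$ and $M$ consists of nodes $(g_j,\rho_j)$ with $\rho_j(g_j)=-1$, indexed by a diagram $X_n$ from Theorem \ref{thmA}. The long simple roots of $C_n$ and $F_4$ are inert; all other nodes are called \emph{split}. Nonadjacent nodes are disconnected. Adjacent split nodes satisfy
$$g_jg_l=\kappa g_lg_j,\qquad\rho_j(\kappa g_l^2)\rho_l(\kappa g_j^2)=1.$$
All other adjacent nodes have monodromy $-1$.
\item[(d)] $\bar H\cong\D_4$ and $M$ consists of nodes $(h,\rho)$, $(g,\sigma)$, where $\bar h$ has order $4$ and $\bar g$ is a reflection. Then $\epsilon=hgh^{-1}g^{-1}$ generates $H'\cong\Z_4$. The characters satisfy
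$$\rho(h)=\sigma(g)=-1,\qquad\rho(\epsilon)^2=-1,\qquad\rho(\epsilon)=\rho(g^2)\sigma(\epsilon^{-1}h^2).$$
\item[(e)] $\bar H\cong\A_4$ and $M$ consists of a node as in {\upshape(a)} with $q=4$ and an inert node. Their monodromy has order $6$.
\item[(f)] $\bar H\cong\S_3$, $H'\cong\Z_3$, and $M$ contains a node $(g,\rho)$ as in {\upshape(a)} with $q=3$. Every other simple summand $W$ has support in a coset $zH'$ with $z\in Z(H)$, and $\rho(z)^2g^2$ acts on $W$ by a third root of unity.
\end{itemize}
Conversely, every indecomposable module of type {\upshape(a)--(d)} has a finite-dimensional Nichols algebra, with Dynkin diagram $X_n$ in case {\upshape(c)}.
\end{theorem}

\begin{remark}\label{remKappa}
If $\rho_j(\kappa)=-1$ for some $j$ in type {\upshape(c)}, then $C_H(g_j)$ is abelian of index $2$. It gives an isotropic hyperplane for the nondegenerate commutator form on $\bar H$, so $\bar H\cong\Z_2^2$.
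\end{remark}

We also use that the Schur multiplier of $\A_4$ is $\Z_2$. Thus if $\bar H\cong\A_4$, then $|H'\cap Z(H)|\leq2$ and $H'$ is a $2$-group. The only nonsplit central extension of $\A_4$ by $\Z_2$ is $SL_2(\F_3)$.

\section{Frames}\label{secFrames}

\begin{definition}
A \emph{frame} of $G$ is a module $N=\bigoplus_iN^{(i)}$, possibly zero, with pairwise disconnected summands and the following properties:
\begin{itemize}
\item Over the subgroup $H_i$ generated by its support, $N^{(i)}$ has type {\upshape(a)}, {\upshape(b)}, {\upshape(d)}, or type {\upshape(c)} with diagram $A_2$.
\item $G=H_NZ$, where $H_N:=\prod_iH_i$.
\end{itemize}
Let $Z_N\subseteq Z$ be the group of degrees of the inert nodes that are disconnected from $N$. The frame is \emph{complete} if $G=H_NZ_N$.
\end{definition}

Explicitly, $z\in Z_N$ means that some $\chi\in G^*$ satisfies $\chi(x)\rho(z)=1$ for all nodes $(x,\rho)$ of $N$. In particular $Z_N$ contains all central elements acting trivially on $N$.

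We have $G/Z=\prod_i\bar H_i$. The nodes with $\bar H_i\cong\A_4$ are called \emph{tetrahedral}. Their degrees lie in $G^2Z$, and the degrees of the other nodes form a basis of $G/G^2Z$. We denote the dual basis by
$$\psi_x:G/G^2Z\longrightarrow\{\pm1\}.$$
These characters depend only on the degrees of the nodes.

\begin{theorem}\label{thmFrame}
A solvable group is realizable if and only if it has a complete frame.
\end{theorem}

The two implications are Lemmas \ref{lmComplete} and \ref{lmReduce}.

\subsection{Completing A Frame}

\begin{lemma}\label{lmComplete}
A group with a complete frame $N$ is realizable.
\end{lemma}
\begin{proof}
The inert nodes disconnected from $N$ form a subgroup $E\subseteq Z\times G^*$. It contains $1\times(G/H_N)^*$ and maps onto the abelian group $G/H_N$. The self-braiding is a quadratic form on $E$ whose polar form is the monodromy. The Sylow subgroups $E_p$ are mutually orthogonal.

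Write $E_p$ as a quotient of a free module over the $p$-adic integers. Identify the $p$-power roots of unity with the $p$-adic numbers modulo the $p$-adic integers, and lift the coefficients of the form. By the Jordan splitting \cite[Chapter 8]{Cas78}, the lifted form is an orthogonal sum of forms of rank one and, for $p=2$, of multiples of $xy$ and $x^2-xy+y^2$. So $E_p$ has a generating family made of mutually orthogonal single elements and pairs. In each pair, either both self-braidings are $1$, or both are inverse to the monodromy.

Choose a subfamily $(z_j,\chi_j)$ that maps to a minimal generating set of the Sylow $p$-subgroup of $G/H_N$. By the Burnside basis theorem there are $\omega_j\in(G/H_N)^*$ of order $p$ with $\omega_j(z_l)\neq1$ exactly for $l=j$. Whenever $\chi_j(z_j)=1$, replace $\chi_j$ by $\chi_j\omega_j$. This changes no monodromy.

Let $D$ be the sum of these nodes for all $p$. Each component of its diagram is a single node with self-braiding $\neq1$, or an edge with both self-braidings $-1$, or an edge of Cartan type $A_2$. All labels are roots of unity, so $\dim\B(D)<\infty$ by \cite{Hec09}. The module $N\oplus D$ is indecomposable, and $\B(N\oplus D)\cong\bigotimes_i\B(N^{(i)})\otimes\B(D)$ is finite-dimensional.
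\end{proof}

\subsection{Extracting A Frame}

\begin{lemma}\label{lmReduce}
A realizable solvable group has a complete frame.
\end{lemma}
\begin{proof}
Let $M$ be indecomposable with $\dim\B(M)<\infty$, and let $M^{(i)}$ be its connected components. By Lemma \ref{lmComp}, either $H_i$ is abelian and $M^{(i)}$ consists of inert nodes, or Theorem \ref{thmList} applies over $H_i$.

\medskip
{\bf Step 1:} We replace the components of types (f) and (c), and keep the others.

In type (f) we keep $(g,\rho)$. On any other summand $W$, the group $C_G(H_i)$ acts by a character that is trivial on $C_G(H_i)\cap G'=\prod_{j\neq i}H_j'$. Extend it to $\chi\in G^*$ and replace $W$ by the inert node $(z,\chi)$, with $z$ as in (f). Since $g^2\in C_G(H_i)$, the monodromy $\rho(z)\chi(g)$ is a sixth root of unity.

In type (c), suppose first that $\kappa$ acts trivially on $M^{(i)}$. Then each $\rho_j$ extends to some $\chi_j\in G^*$. All numbers $\chi_j(g_j)$ and $\chi_j(g_l)\chi_l(g_j)$ are $\pm1$, and the same holds for the pairs $(\prod_jg_j^{v_j},\prod_j\chi_j^{v_j})$ with $v\in\Z^n$. Since $GL_n(\Z)\to GL_n(\F_2)$ is onto, we can let $v$ run through a basis of $\Z^n$ that reduces to a symplectic basis for the commutator form. The new nodes consist of inert nodes and of pairs with noncommuting degrees. Degrees from different pairs commute.

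If $\kappa$ acts nontrivially, then $\bar H_i\cong\Z_2^2$ by Remark \ref{remKappa}. We keep the inert nodes and two adjacent split nodes, numbered $1,2$. Any further split node $l$ is nonadjacent to one of these, say to $1$. Then $z=g_1^{-1}g_l$ is central, and $l$ is adjacent to $2$. Disconnectedness gives
$$\rho_1(g_l)\rho_l(g_1)=1=\rho_1(\kappa g_l)\rho_l(\kappa g_1).$$
So $\rho_1(\kappa)=\rho_l(\kappa)$, and $\rho_1^{-1}\rho_l$ extends to some $\chi\in G^*$. Replace node $l$ by $(z,\chi)$. Its monodromy with node $1$ is $1$. The square of its monodromy with node $2$ is
$$\frac{\rho_2(g_l^2)\rho_l(g_2^2)}{\rho_2(g_1^2)\rho_1(g_2^2)}=\frac{\rho_2(\kappa)\rho_l(\kappa)}{\rho_2(\kappa)\rho_1(\kappa)}=1.$$

In all cases the degrees still generate $G$ modulo $G'$. By bimultiplicativity, nodes coming from different components still have monodromy $1$.

\medskip
{\bf Step 2:} Replace every character by its $2$-part. In type (b), multiply the result by a character of order $3$ of $G/C_G(H_i)\cong\A_4$. This preserves the conditions (a), (b), (d), the equation for a noncommuting pair in (c), and all trivial monodromies. The sixth roots of unity above become signs, and the odd part of $Z$ now acts trivially.

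Two kinds of wrong signs may remain outside type (e): the self-braiding of a split node, and the monodromy between a non-inert, non-tetrahedral node and a node commuting with it. Multiplying a character by $\psi_x$ changes its value at the degree $x$, but at no other degree and at no element of $G^2$. So we can correct these signs one at a time.

Now the non-inert nodes form a frame $N$. Every inert node is disconnected from $N$, except that those from type (e) have monodromy $-1$ with their tetrahedral partner.

\medskip
{\bf Step 3:} Let $Y$ be generated by $H_N$, the odd part of $Z$, and the degrees of the inert nodes not from type (e). Then $G/Y$ is an abelian $2$-group, generated by the inert degrees from type (e). Choose among these a minimal generating set $z_1,\dots,z_r$, and characters $\omega_j:G/Y\to\{\pm1\}$ with $\omega_j(z_l)=(-1)^{\delta_{jl}}$. Multiply the character of the tetrahedral partner of $z_j$ by $\omega_j$. The result is again a frame. Its group $Z_N$ contains $z_1,\dots,z_r$, the odd part of $Z$, and all inert degrees not from type (e). Hence it is complete.
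\end{proof}

\section{Connected Diagrams For Commutator Subgroup \texorpdfstring{$\Z_2$}{Z2}}\label{secZ2}

Let $G'=\langle\kappa\rangle\cong\Z_2$. The commutator makes $V=G/G^2$ a symplectic $\F_2$-space of dimension $s+k$ with nullspace $Z/G^2$. Following Lentner's symplectic root systems \cite{Len14,Len13}, we compare $V$ with a space attached to the diagram. When the nodes do not form a basis of $V$, a quadratic form obstructs the existence of the characters.

\subsection{The Quadratic Form Of A Diagram}

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\F_2^n$, indexed by $X_n$ in Bourbaki's numbering. Put $\langle\alpha_j,\alpha_l\rangle=1$ exactly if $j,l$ are adjacent and both split, and
$$Q(v)=\sum_jv_j^2+\sum_{\{j,l\}\text{ adjacent}}v_jv_l.$$
For odd $m$ write $o_m=\alpha_1+\alpha_3+\dots+\alpha_m$. The nullspace $R$ of $\langle\,,\rangle$ is zero for $A_n$ with $n$ even and for $E_6,E_8$. In the other cases it is as follows.
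\begin{center}
\begin{tabular}{l|ll}
$X_n$ & basis of $R$ & $Q$ on the basis and, if $\dim R=2$, on its sum\\ \hline
$A_n$, $n$ odd & $o_n$ & $(n+1)/2$\\
$D_n$, $n$ odd & $\alpha_{n-1}+\alpha_n$ & $0$\\
$D_n$, $n$ even & $\alpha_{n-1}+\alpha_n,\ o_{n-1}$ & $0,\ n/2,\ n/2$\\
$E_7$ & $\alpha_2+\alpha_5+\alpha_7$ & $1$\\
$C_n$, $n$ odd & $\alpha_n$ & $1$\\
$C_n$, $n$ even & $\alpha_n,\ o_{n-1}$ & $1,\ n/2,\ n/2$\\
$F_4$ & $\alpha_1,\ \alpha_2$ & $1,\ 1,\ 1$
\end{tabular}
\end{center}
Thus $\nu=\dim R$, and $\mu$ is the least codimension in $R$ of a subspace on which $Q$ vanishes.

\subsection{Proof Of Theorem \ref{thmA}}

{\bf Existence.} We have $s+k\leq d\leq n$, so $\mu\leq k\leq\nu$. Choose $K\subseteq R$ of codimension $k$ with $Q|_K=0$. The symplectic spaces $\F_2^n/K$ and $V$ have the same dimension and nullity, so we identify them. Gasch\"utz's lemma \cite{Gas55} says that if a finite group is generated by $n$ elements, then every generating $n$-tuple of a quotient lifts to a generating $n$-tuple. So the $\alpha_j$ lift to generators $g_j$ of $G$.

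Write $Q(v)=\sum_{j\leq l}Q_{jl}v_jv_l$ in coordinates for a basis that starts with a basis of $K$, and put $\beta(v,w)=\sum_{j\leq l}Q_{jl}w_jv_l$. Then $\beta(v,v)=Q(v)$ and $\beta(K,\cdot)=0$. Hence $v\mapsto(-1)^{\beta(v,\alpha_j)}$ defines a character $\chi_j$ of $V$, and thus of $G$. We get $\chi_j(g_j)=-1$, and $\chi_j(g_l)\chi_l(g_j)=-1$ exactly for adjacent $j,l$. So $\bigoplus_j\O_{g_j}^{\chi_j}$ has type (c) with diagram $X_n$. A subset of the $g_j$ whose classes generate $G$ generates $G$ itself, because $G$ is nilpotent. This gives minimality for $n=d$.

\medskip
{\bf Necessity.} Since $G/Z$ is abelian, the module has type (c). The $g_j$ generate $G$, so $d\leq n$. The map $\F_2^n\to V$, $\alpha_j\mapsto g_j$, is onto and preserves the symplectic forms. So $s=n-\nu$, and the kernel $K$ has codimension $k$ in $R$. Every $v\in K$ has a lift $u\in\Z^n$ with
\begin{equation}\label{eqRel}
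\textstyle\prod_jg_j^{u_j}\in G'.
\end{equation}

Suppose that $\kappa$ acts trivially, and extend each $\rho_j$ to $\chi_j\in G^*$. For a split node $j$ there are two extensions, and they differ at $g_l$ exactly if $l$ is a split neighbour of $j$. The diagram is a tree, so we can arrange $\chi_j(g_l)\chi_l(g_j)=-1$ on all edges. Applying $\prod_j\chi_j^{u_j}$ to \eqref{eqRel} gives $(-1)^{Q(v)}=1$. Hence $Q|_K=0$ and $k\geq\mu$.

Suppose that $\kappa$ acts nontrivially and $k<\mu$. Then $s=2$ by Remark \ref{remKappa}, so $X_n$ is $C_3$, $C_4$ or $F_4$. Let $(x,\rho)$, $(y,\sigma)$ be adjacent split nodes. There is a product $(z,\chi)$ of powers of the inert nodes, with not all exponents even, such that $z\in\langle x,y\rangle$. Indeed, for $k=0$ the normal subgroup $\langle x,y\rangle$ has odd index. The only other case is $F_4$ with $k=1$, where we use \eqref{eqRel} for $0\neq v\in K$. The values of $Q$ on the inert nodes give $\chi(z)=-1$.

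On the other hand $z$ is central, so $z=x^{2a}y^{2b}\kappa^c$. The monodromies of $(z,\chi)$ with the two split nodes are $\pm1$. Therefore
$$\chi(z)=\chi(x)^{2a}\chi(y)^{2b}=\rho(z)^{-2a}\sigma(z)^{-2b}=\big(\rho(y^2)\sigma(x^2)\big)^{-2ab}=1,$$
a contradiction.\qed

\section{Main Constructions For Solvable Groups}\label{secSolv}

In this section we prove Theorem \ref{thmB}. First note that a frame gives a block decomposition $G_i=H_iZ$. Indeed, in type (d) the involution $\epsilon^2\in G_i'\cong\Z_4$ acts by $-1$ on the node $(h,\rho)$, while $\prod_{j\neq i}G_j'$ acts trivially on it.

Conversely, given a block decomposition, we choose \emph{standard degrees} in each $G_i$:
\begin{itemize}
\item for $AGL_1(q)$ or $\S_4$, a lift of an element of order $q-1$ or $4$ respectively;
\item for $\Z_2^2$, lifts of a basis;
\item for $\D_4$, lifts $h_i$ of an element of order $4$ and $g_i$ of a reflection.
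\end{itemize}
Their classes generate $G_i$ modulo $Z$. We call a block and its degrees \emph{ordinary} if $G_i/Z\not\cong\A_4,\D_4$. For ordinary degrees $x$, the nodes $(x,\psi_x)$ form pairwise disconnected modules of type (a) or $A_2$, one for each block, and $Z$ acts trivially on them.

\subsection{Adding An Abelian Factor}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
If $G\times A$ is realizable, it has a frame and hence a block decomposition. The blocks contain $A$, so they have the form $G_i\times A$, and the $G_i$ are a block decomposition of $G$.

Conversely, let $G_1,\dots,G_m$ be the blocks with $G_i/Z\cong\D_4$, and let $e$ be twice the exponent of $G$. Put
$$A=\langle u\rangle\times\prod_{i=1}^m\langle u_i,v_i\rangle\cong\Z_2\times\Z_e^{2m}.$$
Let $\psi$ be the character of $G\times A$ with $\psi(u)=-1$ that is trivial on $G$ and on all $u_i,v_i$. We start with the nodes $(x,\psi_x)$ for ordinary degrees $x$, the nodes $(yu,\psi)$ for tetrahedral degrees $y$, and nodes $(h_iv_i,\rho_i)$, $(g_iu_i,\sigma_i)$ for $i\leq m$, defined as follows.

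The commutator subgroup of $C_G(h_i)=\langle h_i\rangle Z\prod_{j\neq i}G_j$ is $\prod_{j\neq i}G_j'$. By Definition \ref{defBlock}, this centralizer has a character $\rho_i$ with $\rho_i(\epsilon_i)=\sqrt{-1}$. Let $\sigma_i$ be trivial on $C_G(g_i)$. Extend both characters to $A$ such that
$$\rho_i(v_i)=-\rho_i(h_i)^{-1},\qquad\rho_i(u_i)^2=\rho_i(\epsilon_ig_i^{-2}),\qquad\sigma_i(u_i)=-1,\qquad\sigma_i(v_i)=1.$$
This is possible by the choice of $e$, and it gives the equations (d).

The ordinary and tetrahedral nodes from different blocks have monodromy $1$. Each of $u_i,v_i$ occurs in exactly one degree, and a character can take any $e$-th root of unity there. So, by changing the characters of the other blocks at $u_i$ and $v_i$, we make all monodromies with block $i$ trivial. This yields a frame $N$ of $G\times A$.

Let $z\in Z\times A$. Put $\chi=\psi$ if $\psi(z)=-1$, and $\chi=1$ otherwise. Then $(z,\chi)$ is disconnected from the ordinary and tetrahedral nodes, provided $z\in Z\times\langle u\rangle$. Changing $\chi$ at the $u_i,v_i$ disconnects it from the other nodes as well. So $Z\times\langle u\rangle\subseteq Z_N$.

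It remains to arrange that $u_i,v_i\in Z_N$. We take $\sigma_i$ trivial on $u$ and $\rho_i(u)=1$. Then no correction at $u_i$ is needed for the ordinary and tetrahedral nodes, so $u_i\in Z_N$ by the same argument. On the other hand, $v_i$ acts on such a node of degree $w$ by $\rho_i(w)^{-1}$. We therefore need a character of $G\times A$ that agrees with $\rho_i$ on these degrees $w$.

To provide one, enlarge $A$ by a further factor $\langle t_w\rangle\cong\Z_e$ for each ordinary or tetrahedral degree $w$. Replace $w$ by $wt_w$, and extend all characters trivially to the $t_w$. We still have a frame, and now every degree involves a generator of order $e$ of its own. A character of $G\times A$ can thus take arbitrarily prescribed $e$-th roots of unity on the degrees. As $G\times A$ has exponent dividing $e$, the group $Z_N$ is the whole center. The frame is complete, and Lemma \ref{lmComplete} applies.
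\end{proof}

\subsection{Tetrahedral Blocks}

If $G_i/Z\cong\D_4$, then $G/\prod_{j\neq i}G_j'$ is nilpotent of class $3$. So no such block occurs in Theorem \ref{thmB}(2), and that statement follows from Theorem \ref{thmFrame} and the next two lemmas.

\begin{lemma}
If $G$ satisfies \eqref{T} and has a block decomposition in which no $G_i/Z$ is $\D_4$, then $G$ has a complete frame.
\end{lemma}
\begin{proof}
Without tetrahedral blocks, the nodes $(x,\psi_x)$ form a frame with $Z_N=Z$. So assume that there is at least one.

Suppose first that $Z\not\subseteq G^2$. Choose $\psi:G\to\{\pm1\}$ nontrivial on $Z$. Multiplying by central elements, we may assume $\psi(x)=1$ for all ordinary degrees and $\psi(y)=-1$ for all tetrahedral degrees. Then the nodes $(x,\psi_x)$ and $(y,\psi)$ form a frame. The subgroup $Z\cap\ker\psi$ of index $2$ in $Z$ acts trivially, and $y^3\in H_N\cap Z$ lies outside it. So the frame is complete.

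Suppose now that for each tetrahedral block the map $G\to G/C_G(G_i)\cong\A_4$ lifts to $\phi_i:G\to SL_2(\F_3)$. Then $\phi_i$ is onto and maps $Z$ and the other blocks into $\{\pm1\}$. So there are $\kappa_i\in G_i'\cap Z$ with $\phi_i(\kappa_j)=(-1)^{\delta_{ij}}$. Choose the standard degree $y_i$ of $3$-power order. The centralizer of $\phi_i(y_i)$ is cyclic of order $6$. Pull back one of its faithful characters to $\sigma_i\in C_G(y_i)^*$. Then $(y_i,\sigma_i)$ has type (b), $\sigma_i(y_j)=1$ for $j\neq i$, and $\sigma_i(x)=\pm1$ for ordinary degrees $x$. After multiplying $\sigma_i$ by suitable $\psi_x$, we have $\sigma_i(x)=1$. Together with the $(x,\psi_x)$ we obtain a frame. It is complete, because $Z$ is generated by the $\kappa_i\in H_N$ and by $Z\cap\bigcap_i\ker\phi_i$, which acts trivially.
\end{proof}

\begin{lemma}
If $G$ has a frame without summands of type {\upshape(d)}, then $G$ satisfies \eqref{T}.
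\end{lemma}
\begin{proof}
Assume $Z\subseteq G^2$. Let $(x_j,\rho_j)$ be the non-tetrahedral nodes and $H$ the subgroup generated by their classes. Let $K$ be the product of the $H_i'$ over the tetrahedral summands. It is a $2$-group, commutes with $H$, and acts trivially on the $(x_j,\rho_j)$. The $x_j$ form a basis of $G/G^2$, so the subgroup $HK\supseteq G'$ has odd index.

\medskip
{\bf Claim 1:} Let $w,h\in H\cap Z$ be congruent to $\prod x_j^{a_j}$ and $\prod x_j^{b_j}$ modulo $H'$. Then
$$\prod_j\rho_j(h)^{b_j}=1,\qquad\prod_j\rho_j(h)^{a_j}\rho_j(w)^{b_j}=1.$$
By (a), (c) and Lemma \ref{lmComp}, $\rho_j^2$ is trivial on $C_G(x_j)\cap G'$, so it extends to some $\lambda_j\in G^*$. The frame equations give $\lambda_j(x_j)=1$ and $\lambda_j(x_l)\lambda_l(x_j)=\pm1$. All $a_j,b_j$ are even, since $w,h\in G^2$. The two products equal
$$\prod_{j<l}\big(\lambda_j(x_l)\lambda_l(x_j)\big)^{b_jb_l/2}\quad\text{and}\quad\prod_{j,l}\big(\lambda_j(x_l)\lambda_l(x_j)\big)^{a_jb_l/2},$$
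and all exponents here are even.

\medskip
{\bf Claim 2:} Every tetrahedral node $(y,\sigma)$ has type (b), and $\sigma$ is trivial on $H\cap K$.

Choose an odd $e$ such that $y^e$ has $2$-power order. Then $y^e\in Z\cap HK$, say $y^e=hk$ with $h\in H$, $k\in K$. The element $h=y^ek^{-1}$ commutes with $H$ and with all tetrahedral $H_i$, so $h,k\in Z$. Trivial monodromy gives
$$\sigma(x_j)^{e}=\rho_j(y)^{-e}=\rho_j(h)^{-1}.$$
Hence $\sigma(h)^e=1$ by the first equation of Claim 1. In type (a) we would have $\sigma(k)=1$ and $\sigma(h)=\sigma(y)^e=-1$, a contradiction. So the type is (b). Any $w\in H\cap K$ is central and has $\rho_j(w)=1$ for all $j$. The second equation gives $\sigma(w)^e=1$. As $w$ has $2$-power order, $\sigma(w)=1$.

\medskip
Now consider an epimorphism $G\to\A_4$. It kills $Z$, and the images of the $H_i$ are commuting normal subgroups that generate $\A_4$. So one $H_i$ maps onto $\A_4$ and the others map trivially. This $H_i$ belongs to a tetrahedral node $(y,\sigma)$, and the kernel is $C=C_G(H_i)=Z\prod_{j\neq i}H_j$.

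The group $C\cap K$ is the product of $H_i'\cap Z\cong\Z_2$ and the other tetrahedral $H_j'$, so $\sigma$ takes values $\pm1$ on it. By Claim 2, there is a character $\tau$ of $C\cap HK=H(C\cap K)$ that is trivial on $H$ and equals $\sigma$ on $C\cap K$. It is trivial on $C'=\prod_{j\neq i}H_j'$, and its domain has odd index in $C$. So it extends to $\tau:C\to\{\pm1\}$. The kernel of $\tau$ is normal in $G=H_iC$, and $G/\ker\tau$ is a central extension of $\A_4$ by $\Z_2$. It does not split, since $\tau$ is nontrivial on $H_i'\cap Z$. Hence it is $SL_2(\F_3)$, and we have found the lift.
\end{proof}

\section{Groups Of Nilpotency Class 3}\label{secThree}

\subsection{A Family Of 2-Groups}

Let $\zeta$ be a primitive eighth root of unity. Realize $\D_8\subset GL_2(\C)$ with the rotation $\mathrm{diag}(\zeta,\zeta^{-1})$ and the reflection that swaps the coordinates. Let $\pi:\D_8\to\F_2^2$ send these generators to $(1,1)$ and $(1,0)$. Its kernel is $\D_8'\cong\Z_4$ and contains $-1$.

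Fix integers $m\geq1$, $r\leq2m$ and $k\geq0$, and put $n=2m+k$. Fix a basis $a_1,b_1,\dots,a_m,b_m$ of the dual of $\F_2^{2m}$, and linear forms $\ell_1,\dots,\ell_m$ on the subspace $U=\F_2^r$ of the first $r$ coordinates. Lift the $a_i,b_i$ to a basis of the dual of $\Z^{2m}$, and the $\ell_i$ to forms on $\Z^r$. We view all of them as forms in the first coordinates of $\Z^n$. Put
$$\Gamma=\Z_8^r\times\Z_{16}^{n-r},\qquad\eta_i(\gamma)=\zeta^{\ell_i(\gamma)},$$
$$G=\left\{(\gamma,t_1d_1,\dots,t_md_m)\;\middle|\;\begin{array}{l}\gamma\in\Gamma,\ t_i\in\C^\times,\ d_i\in\D_8,\\ t_i^2=\eta_i(\gamma),\ \pi(d_i)=(a_i(\gamma),b_i(\gamma))\end{array}\right\}\subset\Gamma\times GL_2(\C)^m.$$
An element $x\in G$ determines each $d_i=d_i(x)$ up to sign. This gives an epimorphism $G\to(\D_8/\{\pm1\})^m=\D_4^m$ with kernel $Z$. Commutators depend only on the $d_i$. Hence $G'=(\D_8')^m$, $G/G'=\Gamma$, and $G$ has class $3$. The subgroups $G_i=\{x\mid d_j(x)=\pm1\text{ for }j\neq i\}$ form a block decomposition.

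\begin{theorem}\label{thmFamily}
The group $G$ is realizable if and only if one can choose $c_i\in\{a_i,b_i\}$ such that the quadratic form $T=\sum_ic_i\ell_i$ on $U$ factors through a linear map $U\to\F_2^k$.
\end{theorem}
\begin{proof}
{\bf Step 1:} Every frame consists of one pair of type (d) in each $G_i$.

By the Krull--Schmidt theorem for $G/Z$, a frame has $m$ summands, all of type (d). For $x\in G$, the group $[x,G]$ is the direct product of the $[d_i(x),\D_8]$. For a degree $x$ of the frame it is cyclic, so $x$ lies in some $G_i$. The two degrees of a summand do not commute, so they lie in the same $G_i$. All $i$ occur, since $G=H_NZ$.

\medskip
{\bf Step 2:} We rewrite the equations in terms of $\Gamma$.

Let $g,h\in G_i$, with $d_i(g)$ a reflection and $d_i(h)$ of order $8$. The $i$-th matrix of $\epsilon=hgh^{-1}g^{-1}$ is $d_i(h)^2$. Given $\xi=\pm\sqrt{-1}$, let $\rho_0$ be the character of $C_G(h)$ on the eigenline of $d_i(h)$ where $\epsilon$ acts by $\xi$. Let $\sigma_0$ be the character of $C_G(g)$ on an eigenline of $d_i(g)$, so that $\sigma_0(\epsilon^2)=-1$. Characters of these centralizers are trivial on $G_j'$ for $j\neq i$. So the characters of $C_G(h)$ with value $\xi$ at $\epsilon$, and the characters of $C_G(g)$, are
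$$\rho=\rho_0\chi,\qquad\sigma=\sigma_0^\delta\chi',\qquad\text{with }\chi,\chi'\in\Gamma^*,\ \delta\in\{0,1\}.$$
Put $\lambda_h=\eta_i\chi^2$ and $\lambda_g=\eta_i^\delta\chi'^2$. On $C_G(G_i)$ these agree with $\rho^2$ and $\sigma^2$, and
$$\rho(h)^2=\xi\lambda_h(h),\quad\sigma(g)^2=\lambda_g(g),\quad\rho(g^2)=\lambda_h(g),\quad\sigma(\epsilon^{-1}h^2)=\lambda_g(h).$$
For an inert node $(z,\chi)$ put $\lambda_z=\chi^2$.

A frame is complete if and only if its degrees, together with $k$ elements of $Z_N$, form a basis of $\Gamma/2\Gamma$. So a complete frame gives elements $g_i,h_i\in G_i$ as above and $z_1,\dots,z_k\in Z$ that generate $\Gamma$, and characters $\lambda_x\in\Gamma^*$ indexed by these $n$ elements, such that:
\begin{itemize}
\item[(i)] Modulo squares in $\Gamma^*$ we have $\lambda_{h_i}\equiv\eta_i$, $\lambda_{g_i}\equiv\eta_i^{\delta_i}$ and $\lambda_{z_j}\equiv1$.
\item[(ii)] $\lambda_{g_i}(g_i)=1$ and $\lambda_{h_i}(g_i)\lambda_{g_i}(h_i)=\lambda_{h_i}(h_i)^{-1}=\pm\sqrt{-1}$.
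\item[(iii)] $\lambda_x(y)\lambda_y(x)=1$ if $x\in\{g_i,h_i\}$ and $y$ is one of the other $n-2$ elements.
\end{itemize}
Conversely, from such data we recover nodes by taking square roots. They satisfy all required equations, except possibly for the signs of self-braidings and monodromies. The $n$ degrees form a basis of $\Gamma/2\Gamma$, so these signs can be corrected one at a time with the dual basis. Thus $G$ is realizable if and only if (i)--(iii) can be solved.

\medskip
{\bf Step 3:} Suppose that a solution is given. For $v\in\Z^n$, let $\gamma_v\in\Gamma$ and $\lambda_v\in\Gamma^*$ be the corresponding combinations of the $n$ degrees and characters, with the $z_j$ last. By (i), $\lambda_v\equiv\prod_i\eta_i^{v_{h_i}+\delta_iv_{g_i}}$ modulo squares. Modulo $2$, the $i$-th exponent is a linear form in $(a_i(\gamma_v),b_i(\gamma_v))$ with value $1$ at $(1,1)$. So it equals $c_i(\gamma_v)$ for some $c_i\in\{a_i,b_i\}$.

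By (ii) and (iii), $\lambda_v(\gamma_v)^4$ depends only on the last $k$ coordinates of $v$. Let $P=\{v\mid\gamma_v\in\Z_8^r\times0\}$. For $v\in P$ we have $8\gamma_v=0$, so
$$\lambda_v(\gamma_v)^4=\prod_i\eta_i(\gamma_v)^{4c_i(\gamma_v)}=(-1)^{T(\gamma_v)}.$$
Let $P_0\subseteq P$ be the subgroup where the last $k$ coordinates vanish. Then $T$ is invariant under translation by the image of $P_0$ in $U$. This image has codimension at most $k$, because $P$ maps onto $U$ and $P/P_0$ embeds in $\Z^k$. So $T$ factors as claimed.

\medskip
{\bf Step 4:} Suppose that $T=T_0\circ p$. Lift $T_0$ to an integral quadratic form on $\Z^k$, and lift and extend $p$ to a linear map $\Z^{2m}\to\Z^k$. For $v=(x,w)\in\Z^{2m}\oplus\Z^k$ put
$$\Phi(v)=2\sum_ia_i(x)b_i(x)+T_0(w+p(x)).$$
Write $\Phi(v)-\sum_ic_i(v)\ell_i(v)=\sum_{j\leq l}F_{jl}v_jv_l$. This form takes even values on $\Z^r$, so $F_{jl}$ is even for $l\leq r$. Therefore $\gamma\mapsto\zeta^{\sum_{j\leq l}F_{jl}v_j\gamma_l}$ is a square in $\Gamma^*$. Define
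$$\lambda_v(\gamma)=\zeta^{\sum_{j\leq l}F_{jl}v_j\gamma_l}\prod_i\eta_i(\gamma)^{c_i(v)}.$$
This is multiplicative in $v$ and satisfies $\lambda_v(v)=\zeta^{\Phi(v)}$.

The $a_i(x)$, $b_i(x)$ and the entries of $w+p(x)$ are coordinates on $\Z^n$. In these coordinates, let $g_i$ and $h_i$ have $(a_i,b_i)=(1,0)$ and $(-1,1)$ and all other entries zero. Let $z_1,\dots,z_k$ be the last $k$ unit vectors. These vectors form a basis of $\Z^n$, and their images in $\Gamma$ lift to elements of $G_i$ and $Z$ of the required kind. The characters $\lambda_v$ satisfy (i) by construction. They satisfy (ii), because $\Phi(g_i)=\Phi(g_i+h_i)=0$ and $\Phi(h_i)=-2$. They satisfy (iii), because $\Phi$ is an orthogonal sum in these coordinates.
\end{proof}

\subsection{Proof Of Theorem \ref{thmC}}

Peeters \cite{Pee96} proved that the following problem is NP-hard: given a square matrix with entries $0,1,*$, decide whether the stars can be filled in to give a matrix over $\F_2$ of rank at most $3$.

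Let such a matrix of size $N$ be given. Put $r=2N$, $m=N^2+N$ and $k=6$, and call the coordinates of $U$ $x_1,\dots,x_N,y_1,\dots,y_N$. To each position $(p,q)$ assign one index $i$, with $\ell_i=y_q$ and
$$(a_i,b_i)|_U=(0,0),\quad(x_p,x_p),\quad(0,x_p)\qquad\text{for the entries }0,\ 1,\ *\text{ respectively}.$$
For the remaining $N$ indices put $\ell_i=0$ and $(a_i,b_i)|_U=(x_p,y_p)$, $p=1,\dots,N$. The resulting map $U\to\F_2^{2m}$ is injective. Extend it to an automorphism of $\F_2^{2m}$; its components define the basis $a_i,b_i$.

The possible forms $T$ are $\sum_{p,q}X_{pq}x_py_q$, where $X$ runs through the completions of the matrix. Such a form factors through a space of dimension $2\,\mathrm{rank}\,X$. It factors through no smaller one, since this is the rank of its polar form. By Theorem \ref{thmFamily}, $G$ is realizable if and only if some completion has rank at most $3$.

Finally, $G$ is the subgroup of $\Gamma\times(\Z_{16}\wr\Z_2)^m$ generated by any lifts of the standard generators of $\Gamma$. So generating permutations of degree $O(m)$ can be written down in polynomial time.\qed

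\section{Explicit Examples}\label{secEx}

\begin{corollary}
A nilpotent group of class $2$ is realizable if and only if it is a central product of groups whose commutator subgroups have order at most $2$.
\end{corollary}
\begin{proof}
Condition \eqref{T} holds vacuously. Every block has $G_i/Z\cong\Z_2^2$ and hence $|G_i'|=2$. Conversely, symplectic bases of the factors modulo their centers refine such a central product to a block decomposition.
\end{proof}

\begin{corollary}
A solvable group with trivial center is realizable if and only if it is a direct product of copies of $\S_3$, $\S_4$, $AGL_1(5)$ and $AGL_1(7)$.
\end{corollary}
\begin{proof}
Here a block decomposition is a direct product of these groups and $\A_4$, and all its nilpotent quotients are abelian. Condition \eqref{T} fails exactly if a factor $\A_4$ occurs.
\end{proof}

\begin{example}
The group $\D_4\times\Z_3^4$ is not $2$-saturated. It has $(s,k,d)=(2,0,4)$, so $D_4$ is its only connected diagram. The group $\D_4\times\Z_3^5$ has none. An extraspecial group of order $32$ has exactly the diagrams $A_4$ and $D_5$. The diagrams $A_5$ and $D_6$ have non-minimal symplectic root systems in its space $G/G^2$, but they are excluded by $Q$.
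\end{example}

\begin{example}
The groups $SL_2(\F_3)$, $GL_2(\F_3)$ and $\A_4^t\times\Z_2$ are realizable. The group $\A_4\times\S_3$ is not. Neither is the central product of $SL_2(\F_3)$ and $\D_4$ with identified centers, although both factors are realizable.
\end{example}

\begin{example}
Both $\D_8$ and $\Z_4\wr\Z_2$ consist of one block with central quotient $\D_4$. The first has no frame, because $\epsilon=h^2$ forces $\rho(\epsilon)=1$. The second is realizable: take $h=(1,0)\in\Z_4^2$, the swap $g$, and
$$\rho(1,0)=\sigma(g)=-1,\qquad\rho(0,1)=\sigma(1,1)=\sqrt{-1}.$$
\end{example}

\end{document}
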